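# The magnon light cone of the strong-field transverse-field Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove how fast correlations spread in the transverse-field Ising model when the field $\Gamma$ is much larger than the coupling $J$. Spin-wave theory predicts the velocity $J/2$ along a lattice axis, whereas the best Lieb-Robinson bound known to us on the square lattice is $2.836J$. We close this gap for low-energy states. In the ground state and in every Gibbs state with temperature $T\ll\Gamma$, the effect of a local perturbation is exponentially small outside a cone of velocity $\frac J2[1+O((J/\Gamma)^{2/3}+e^{-\Gamma/3T})]$. This holds at all times and in every dimension. After a quench from the polarized state, equal-time correlations are exponentially small beyond the distance $(1+\delta)Jt$, for any fixed $\delta>0$ and sufficiently strong field. On the square lattice this holds up to times of order $\Gamma^2/[J^3\ln(\Gamma/J)]$. On strips of width up to order $\Gamma^2/[J^2\ln(\Gamma/J)]$ it holds at all times. Matching lower bounds show that $J/2$ cannot be reduced.

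## I. Introduction

Rydberg-atom arrays realize two-dimensional (2D) quantum Ising models and resolve their correlations in space and time [1,2]. A basic quantity in such experiments is the speed of the correlation front. The Lieb-Robinson bound limits the speed of signals [3], and correlations generated from a product state spread at most twice as fast [4]. In the Ising chain, the exact solution identifies the actual speed with the largest quasiparticle velocity [5].

In 2D there is no exact solution. Kaneko and Danshita [6] studied the quench from the polarized state using linear spin waves and short-time tensor-network simulations. They estimated the strong-field velocity to be $J/2$ along an axis and $J/\sqrt2$ along the diagonal. They also evaluated the bound of Wang and Hazzard [7], which gives $2.836J$ and $3.787J$. Spin-wave theory does not settle the matter. The quench creates interacting magnons at nonzero density, and collisions could pass information on faster than any single magnon moves.

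Rigorous state-dependent bounds exist in other settings. References [8,9] control bosons that enter an initially empty region. References [10,11] treat nonzero density in a product ensemble defined by a conserved particle number, without reaching the group velocity. Han and Hartnoll constrained the temperature dependence of the butterfly velocity [12]. Osborne, Yin, and Lucas bounded typical particle velocities at low energy and left many-body Lieb-Robinson-type bounds in that regime open [13]. In the Ising model the magnon number is not conserved, no region stays empty, and the Gibbs state is not a product.

In this paper we prove a light cone with the spin-wave velocity for the full interacting model. We derive an approximate continuity equation for excitations above the thermal state, whose error is proportional to the excitations themselves. This gives equilibrium bounds at all times. We then transfer them to the quench by complex interpolation.

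Section II introduces the model and five lemmas. Sections III and IV give the results in equilibrium and after the quench. Section V compares them with earlier work and states their limits. The appendices prove the lemmas and the lower bound. We set $\hbar$ and the lattice spacing to one.

## II. Model and methods

We consider spins $1/2$ on a rectangular box $\Lambda\subset\mathbb Z^D$ with open boundaries. Write $S^x_x=\frac12-n_x$ and $2S^z_x=\sigma_x=b_x+b_x^\dagger$, where $b_x$ is a hard-core boson and $n_x=b_x^\dagger b_x$. Then

$$
H=-J\sum_{\langle x,y\rangle}S^z_xS^z_y-\Gamma\sum_x\Big(S^x_x-\frac12\Big)=\Gamma N+\sum_\alpha h_\alpha ,\tag{1}
$$

where $N=\sum_xn_x$, and $h_\alpha=-\frac J4\sigma_x\sigma_y$ for a bond $\alpha=\{x,y\}$. The polarized state is the vacuum $|0\rangle$. With $A(t)=e^{iHt}Ae^{-iHt}$, the quench correlation is

$$
C_{AB}(t)=\langle0|A(t)B(t)|0\rangle-\langle0|A(t)|0\rangle\langle0|B(t)|0\rangle .\tag{2}
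$$

The functions $C^{zz}$ and $C^{xx}_{\rm connected}$ of Ref. [6] are special cases.

The Gibbs state is $\rho=e^{-\beta H}/Z$, with $\beta=1/T$ and expectation $\langle\cdot\rangle_\beta$. The small parameters are

$$
\epsilon=J/\Gamma,\qquad \eta=\epsilon+e^{-\beta\Gamma/2}.
$$

Positive constants $C,c$ depend only on $D$ and may change from line to line. All bounds are uniform in $\Lambda$, so they pass to the thermodynamic limit.

We use the ordinary Lieb-Robinson bound in the following form [3,14]. There is $v_0=CJ$, independent of $\Gamma$, with this property. Let $A$ act on the site $x$, with $\|A\|\le1$. If two lattices $\Lambda,\Lambda'$ agree within sup-distance $R$ of $x$, then

$$
\|A^{\Lambda}(t)-A^{\Lambda'}(t)\|\le Ce^{v_0|t|-R}.\tag{3}
$$

### A. Cluster form of the thermal state

Identify an operator $M$ with a vector $|M\rangle$ on two copies $\Lambda\times\{+,-\}$, so that $|AMB\rangle=A_+B_-^{\mathsf T}|M\rangle$. Define

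$$
\Omega=|\rho^{1/2}\rangle,\qquad \mathcal L=H_+-H_- .
$$

The operator $\mathcal L$ is Hermitian, and $\mathcal L\Omega=0$.

Sites of the doubled lattice are denoted by $p,q$, and $p_1$ is the first coordinate of $p$. To measure distances $d(p,q)$, we also join the two copies of each site by a rung. Let $\ell(I)$ be the least number of edges in a connected subgraph containing the set $I$. It is subadditive on overlapping sets, and it bounds both $|I|-1$ and the diameter of $I$.

Following Kirkwood and Thomas [15,16], put $b_I^\dagger=\prod_{p\in I}b_p^\dagger$ and

$$
G=\sum_{I\ne\emptyset}g_Ib_I^\dagger,\qquad \|G\|_*=\max_p\sum_{I\ni p}|g_I|e^{2\ell(I)} .\tag{4}
$$

**Lemma 1.** There is $\eta_0>0$, depending only on $D$, such that for $\eta\le\eta_0$ we have $\Omega\propto e^G|0\rangle$ with $\|G\|_*\le C\eta\le1/16$.

We assume $\eta\le\eta_0$ from now on.

### B. Propagation of dressed excitations

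Let $G_p=\sum_{I\ni p}g_Ib^\dagger_{I\setminus p}$. The operators

$$
a_p=e^Gb_pe^{-G}=b_p+(2n_p-1)G_p-b_p^\dagger G_p^2\tag{5}
$$

annihilate $\Omega$. Thus $\|a_p\Psi\|^2$ measures how much a vector $\Psi$ differs from equilibrium near $p$. For $0<\mu\le1$ define

$$
F(\Psi)=\sum_pe^{2\mu p_1}\|a_p\Psi\|^2 .\tag{6}
$$

Exponentially weighted observables on operator space were used by Yin and Lucas [11]. The choice (5) is what gives the sharp coefficient below.

**Lemma 2.** For every $\Psi$ and $t$,

$$
F(e^{-i\mathcal Lt}\Psi)\le e^{2\lambda|t|}F(\Psi),\qquad \lambda=\frac J2\sinh\mu+CJ\eta .\tag{7}
$$

**Lemma 3.** Suppose $\|\Psi\|,\|\Psi'\|\le1$ and $F(\Psi),F(\Psi')\le\xi^2$. Put

$$
\Delta(O)=\langle\Psi',O\Psi\rangle-\langle\Psi',\Psi\rangle\langle\Omega,O\Omega\rangle .
$$

If $O$ is supported on $Y$ and $y=\min_{q\in Y}q_1$, then

$$
|\Delta(O)|\le8\,\xi\,2^{|Y|}e^{-\mu y}\|O\| .\tag{8}
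$$

Appendix A proves Lemmas 1–3. They hold equally for any axis and either orientation.

### C. Imaginary-time estimates

**Lemma 4.** Let $A$ act on the site $x$, and let $s$ be real with $\epsilon e^{2|s|\Gamma}\le1/(6D)$. Then $e^{sH}Ae^{-sH}=\sum_YA_Y$, where $A_Y$ is supported on a connected set $Y\ni x$ and

$$
\sum_Y(2e)^{|Y|}\|A_Y\|\le Ce^{|s|\Gamma}\|A\| .\tag{9}
$$

**Lemma 5.** For $\epsilon\le c$ and $e^{-\beta\Gamma/2}=6D\epsilon$,

$$
\ln Z\le C\beta\Gamma\epsilon^2|\Lambda|,\qquad \ln\langle0|e^{2H/\Gamma}|0\rangle\le C\epsilon^2|\Lambda| .\tag{10}
$$

Both are proved in Appendix B. Lemma 4 is a standard type of commutator expansion; compare Ref. [17].

## III. Results in equilibrium

### A. Correlations and response

**Theorem 1.** Let $\eta\le\eta_0$, with $T=0$ allowed, and let $0<\mu\le1$. Let $A,A'$ be supported on $X$ and $B$ on $Y$, all of norm at most one. Suppose $X$ and $Y$ are separated by a distance $r$ along some lattice axis. Then, for all $t$,

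$$
\big|\langle A'B(t)A\rangle_\beta-\langle A'A\rangle_\beta\langle B\rangle_\beta\big|\le C|X|^{1/2}2^{|Y|}e^{-\mu r+\lambda|t|}.\tag{11}
$$

For $\mu=\eta^{1/3}$ the velocity is

$$
v=\frac\lambda\mu\le\frac J2\Big[1+C\big(\epsilon^{2/3}+e^{-\Gamma/3T}\big)\Big].\tag{12}
$$

Taking $A'=1$ or $A=1$ bounds dynamical correlations and the linear response. Taking $A$ unitary and $A'=A^\dagger$ bounds the full signal sent by a local operation.

*Proof.* Orient the axis so that $Y$ lies to the right of $X$. We have $a_pA_+\Omega=[a_p,A_+]\Omega$. By Eq. (5) and Lemma 1, this vector has norm at most $Ce^{-2d(p,X)}\|A\|$. Therefore

$$
F(A_+\Omega)^{1/2}\le C|X|^{1/2}e^{\mu\max_{x\in X}x_1}\|A\| .\tag{13}
$$

Apply Lemmas 2 and 3 to $\Psi=e^{-i\mathcal Lt}A_+\Omega$, $\Psi'=e^{-i\mathcal Lt}A'^\dagger_+\Omega$, and $O=B_+$. The bound is uniform in $\beta$, so the limit $\beta\to\infty$ gives the ground state. ∎

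The constant $J/2$ is optimal. Take $T=0$ and let $\Gamma\to\infty$ in a fixed box. Then $4e^{i\Gamma t}\langle S^z_y(t)S^z_x\rangle$ tends to the one-magnon propagator; see Eq. (C1). On $\mathbb Z^D$ this propagator is the Bessel product $\prod_\nu i^{r_\nu}\mathcal J_{r_\nu}(Jt/2)$, with $\mathbf r=y-x$. For every $v<J/2$, a nonvanishing fraction of its squared norm lies at $|r_1|>vt$ as $t\to\infty$. Hence no exponential bound uniform in $\Gamma$ and $\Lambda$ has a smaller velocity.

### B. Out-of-time-order commutators

**Theorem 2.** Let $\eta\le\eta_0$ and $e^{-\beta\Gamma/2}\ge6D\epsilon$. Let $A$ and $B$ act on the sites $x$ and $y$, with norms at most one, and let $r=|x_1-y_1|$. Then, for all $t$ and $0<\mu\le1$, the Hilbert-Schmidt norm obeys

$$
\big\|\rho^{1/4}[B,A(t)]\rho^{1/4}\big\|_2^2\le Ce^{3\beta\Gamma/4}e^{-\mu r+\lambda|t|}.\tag{14}
$$

In this temperature range, Eq. (12) therefore also bounds the butterfly velocity.

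*Proof.* Take $y_1=x_1+r$, and set

$$
\Psi=|\rho^{1/4}A(t)\rho^{1/4}\rangle=e^{i\mathcal Lt}(\rho^{1/4}A\rho^{-1/4})_+\Omega .
$$

Hölder's inequality gives $\|\Psi\|\le1$. Expand $\rho^{1/4}A\rho^{-1/4}$ by Lemma 4 and apply Eq. (13) to each term. Since $F^{1/2}$ is a seminorm, Lemma 2 gives

$$
F(\Psi)^{1/2}\le\xi:=Ce^{\beta\Gamma/4}e^{\mu x_1+\lambda|t|}.
$$

Next take the operator

$$
O=(\rho^{1/4}B\rho^{-1/4})_+-(\rho^{-1/4}B\rho^{1/4})^{\mathsf T}_- ,
$$

of the type used in Ref. [18]. It maps $|\rho^{1/4}M\rho^{1/4}\rangle$ to $|\rho^{1/4}[B,M]\rho^{1/4}\rangle$. In particular $O\Omega=0$. The left side of Eq. (14) is thus $\|O\Psi\|^2=\Delta(O^\dagger O)$, with $\Psi'=\Psi$.

Expand $O$ by Lemma 4. A term $O_Y^\dagger O_{Y'}$ acts on at most $|Y|+|Y'|$ sites, whose first coordinates are at least $y_1-|Y|-|Y'|$. Summing Eq. (8) with the help of Eq. (9) gives $\Delta(O^\dagger O)\le C\xi e^{\beta\Gamma/2}e^{-\mu y_1}$. ∎

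## IV. Results after the quench

### A. Upper bound

Let all sides of $\Lambda$ except one have length at most $W$. The value $W=\infty$ imposes no restriction.

**Theorem 3.** There are $c,C>0$, depending only on $D$, with the following property. Let $0<\delta\le1$ and $\epsilon\le c\delta^{3/2}$. Suppose $t\ge0$ satisfies

$$
\min(W,Jt)^{D-1}\le\frac{c\,\delta^{3/2}}{\epsilon^2\ln(1/\epsilon)} .\tag{15}
$$

Let $A$ and $B$ act on distinct sites $x$ and $y$, with norms at most one, and let $r=|x-y|_\infty$. Then

$$
\big\|[B,A(t)]|0\rangle\big\|\le C\exp\Big[-\frac{c\,\delta^{3/2}r}{\ln(1/\epsilon)}\Big]\qquad\text{if } r\ge(1+\delta)\frac{Jt}2,\tag{16}
$$

$$
|C_{AB}(t)|\le Cr^{D/2}\exp\Big[-\frac{c\,\delta^{3/2}r}{\ln(1/\epsilon)}\Big]\qquad\text{if } r\ge(1+\delta)Jt.\tag{17}
$$

On the infinite square lattice, Eq. (15) allows times up to $c\delta^{3/2}\Gamma^2/[J^3\ln(\Gamma/J)]$. On strips of width $W\le c\delta^{3/2}\Gamma^2/[J^2\ln(\Gamma/J)]$, it allows all times.

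The passage from an ensemble to a single state is related to the one-dimensional argument of Ref. [11]. Here we use interpolation, so that the cost is only $e^{C\epsilon^2|\Lambda|}$.

*Proof. Step 1: a bound in a finite box.* Choose the auxiliary temperature by $e^{-\beta\Gamma/2}=6D\epsilon$. Then $\eta\le C\epsilon$, and $\theta:=4/(\beta\Gamma)$ satisfies $2/\ln(1/\epsilon)\le\theta\le1$.

Put $M=[B,A(t)]$. The norm of $e^{-\zeta H}Me^{-\zeta H}$ depends only on $\operatorname{Re}\zeta$. The three-lines theorem on the strip $0\le\operatorname{Re}\zeta\le\beta/4$ gives

$$
\|e^{-H/\Gamma}Me^{-H/\Gamma}\|\le2^{1-\theta}\Big(Z^{1/2}\|\rho^{1/4}M\rho^{1/4}\|_2\Big)^\theta .\tag{18}
$$

Lemma 4 gives $\|e^{H/\Gamma}Me^{-H/\Gamma}\|\le C$, because $e^{H/\Gamma}$ commutes with the time evolution. Hence

$$
\begin{aligned}
\|M|0\rangle\|^2&\le\|e^{H/\Gamma}M|0\rangle\|\;\|e^{-H/\Gamma}Me^{-H/\Gamma}\|\;\|e^{H/\Gamma}|0\rangle\|\\
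&\le C\,\langle0|e^{2H/\Gamma}|0\rangle\,\|e^{-H/\Gamma}Me^{-H/\Gamma}\| .
\end{aligned}
$$

Insert Eqs. (18), (14), and (10), and use $\theta\beta\Gamma=4$. For sites separated by $r'$ along an axis, with $\mu r'\ge\lambda t$, we obtain

$$
\|[B,A(t)]|0\rangle\|^2\le C\exp\Big[C\epsilon^2|\Lambda|-\frac{\mu r'-\lambda t}{\ln(1/\epsilon)}\Big].\tag{19}
$$

Now choose $\mu=\sqrt\delta$. We have $\sinh\mu\le\mu(1+\mu^2/5)$ and $\epsilon\le c\delta^{3/2}$, so $\lambda/\mu\le\frac J2(1+\delta/2)$. Therefore

$$
\mu r'-\lambda t\ge\delta^{3/2}r'/4\qquad\text{whenever } r'\ge(1+\delta)Jt/2 .\tag{20}
$$

*Step 2: reduction of the volume.* If $r\ge4v_0t$, use Eq. (3) to localize $A(t)$ and $B(t)$ in disjoint cubes. Since $|0\rangle$ is a product state, both quantities are at most $Ce^{-r/4}$.

Otherwise $Jt/2\le r\le4v_0t$. Intersect $\Lambda$ with the cube of radius $2r+\lceil v_0t\rceil$ around $x$. By Eq. (3) this costs an error $Ce^{-r}$. The new box satisfies

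$$
|\Lambda|\le Cr^D,\qquad |\Lambda|\le Cr\min(W,Jt)^{D-1}.
$$

For small $c$, Eq. (15) makes the volume term in Eq. (19) at most $\delta^{3/2}r/[16\ln(1/\epsilon)]$. Equations (19) and (20) with $r'=r$ prove Eq. (16).

*Step 3: equal-time correlations.* Choose the axis so that $y_1=x_1+r$. Cut the box halfway between $x$ and $y$ into a left part $\mathsf L$ and a right part $\mathsf R$. Let $P_{\mathsf L}$ and $P_{\mathsf R}$ be their vacuum projectors. The identity $1-|0\rangle\langle0|=(1-P_{\mathsf L})+(1-P_{\mathsf R})P_{\mathsf L}$ gives

$$
|C_{AB}(t)|\le\|(1-P_{\mathsf L})B(t)|0\rangle\|+\|(1-P_{\mathsf R})A^\dagger(t)|0\rangle\| .
$$

Since $1-P_{\mathsf R}\le\sum_{z\in\mathsf R}n_z$ and $b_z|0\rangle=0$,

$$
\|(1-P_{\mathsf R})A^\dagger(t)|0\rangle\|^2\le\sum_{z\in\mathsf R}\|[b_z,A^\dagger(t)]|0\rangle\|^2 .
$$

Every term has $r'\ge r/2\ge(1+\delta)Jt/2$, and there are at most $Cr^D$ terms. The left part is treated in the same way. Equations (19) and (20) now prove Eq. (17). ∎

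### B. Lower bound

The velocity in Eq. (17) is attained.

**Proposition 4.** Consider $\mathbb Z^2$ and fix $0<\delta<1$. There is $c_\delta>0$ such that the following holds for all sufficiently small $\epsilon$ and $\ln(1/\epsilon)\le Jt\le\epsilon^{-1/9}$. Some site $\mathbf r$ with $|\mathbf r-(Jt,0)|_\infty\le\delta Jt$ and some time $t'\in[t,t+\pi/\Gamma]$ satisfy

$$
|C^{zz}(\mathbf r,t')|\ge c_\delta\,\epsilon/(Jt).
$$

The proof is in Appendix C. At $Jt=\epsilon^{-1/9}$, for example, the correlation is at least of order $\epsilon^{10/9}$ near the distance $Jt$. Beyond $(1+\delta)Jt$ it is smaller than every power of $\epsilon$. The front thus moves at twice the magnon velocity $J/2$ in the strong-field limit.

## V. Discussion and summary

Our cones are defined by the sup-distance, so in 2D they are squares. Their velocities tend to $J/2$ along an axis and $J/\sqrt2$ along the diagonal, as estimated in Ref. [6]. For the states considered here, this improves on the values $2.836J$ and $3.787J$ from Ref. [7] by factors greater than five. No further improvement is possible at leading order in $J/\Gamma$.

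The results have three limits.

1. They concern low-energy states. We do not improve the operator-norm bound, and we do not claim that its optimal velocity is $J/2$.
2. They are asymptotic in $\Gamma/J$. The constants are not optimized, and we make no claim for the fields $\Gamma/J\le9$ simulated in Ref. [6].
3. The quench bound on the infinite plane holds for long but finite times. Heuristically, $\Gamma^2/J^3$ is the collision time of a magnon gas of density $\epsilon^2$, and our bound reaches this scale up to a logarithm. Later times remain open.

In summary, magnon interactions change the maximal propagation speed in the strong-field paramagnet only by a correction that vanishes with $J/\Gamma$ and $T/\Gamma$. We have proved this at all times in equilibrium and for quenches on wide strips, and for times of order $\Gamma^2/[J^3\ln(\Gamma/J)]$ for the quench on the square lattice.

## Appendix A: Details of the propagation estimate

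In this appendix $\alpha$ runs over the bonds inside the two copies, and $q\sim p$ means that $\{p,q\}$ is such a bond. The sign of the copy is $\tau_p=\tau_\alpha=\pm1$. We repeatedly use

$$
e^{-G}h_\alpha e^G=\sum_{k\ge0}\frac1{k!}\sum_{I_1,\dots,I_k}g_{I_1}\cdots g_{I_k}\,[\cdots[h_\alpha,b_{I_1}^\dagger],\dots,b_{I_k}^\dagger].\tag{A1}
$$

The $b_I^\dagger$ commute, so only sets meeting $\alpha$ contribute. Each nonzero nested commutator has the form $o\,b_K^\dagger$, where $K=\bigcup_jI_j\setminus\alpha$ and $o$ acts on $\alpha$. Moreover,

$$
\|o\|\le2^kJ/4,\qquad \ell(K\cup\alpha)\le1+\sum_j\ell(I_j).\tag{A2}
$$

### 1. Proof of Lemma 1

We adapt the counting of Ref. [16] to an imaginary-time flow. Consider

$$
|e^{-2uH}\rangle=e^{-u(H_++H_-)}|\mathbb 1\rangle .
$$

Its vacuum component $\langle0|e^{-2uH}|0\rangle$ is positive. The $b_I^\dagger$ are commuting and nilpotent, so this vector is a multiple of $e^{G(u)}|0\rangle$ for a unique smooth $G(u)$. At $u=0$ we have $g_I=1$ on rungs and $g_I=0$ otherwise, so $\|G(0)\|_*=e^2$. Differentiation gives

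$$
\dot g_I=-\Gamma|I|g_I-f_I,\qquad f_I=\sum_\alpha\langle0|b_I\,e^{-G}h_\alpha e^G|0\rangle .
$$

Put $\bar g_I(u)=\max_{u'\le u}|g_I(u')|$, and let $\kappa(u)$ be the norm (4) of these coefficients. Let $\bar f_I$ be the majorant of $f_I$ obtained from Eq. (A1) by taking absolute values and inserting $\bar g$. Then

$$
|g_I(u)|\le e^{-\Gamma|I|u}|g_I(0)|+\frac{\bar f_I(u)}{\Gamma|I|}.\tag{A3}
$$

A term $o\,b_K^\dagger|0\rangle$ contributes to at most four sets $I$. They satisfy $K\subset I\subset K\cup\alpha$, and the absolute values of their coefficients sum to at most $2\|o\|$.

Fix $p\in I$. One possibility is $p\in\alpha$, which allows at most $2D$ bonds. Otherwise $p\in I_j$ for some $j$. This allows at most $2D|I_j|$ bonds, and $|I_j|\le|I|+2\le3|I|$. Each remaining sum over a set meeting $\alpha$ contributes at most $2\kappa$. Thus

$$
\sum_{I\ni p}\frac{e^{2\ell(I)}\bar f_I}{|I|}\le\frac{e^2J}2\sum_k\frac{2^k}{k!}\Big[2D(2\kappa)^k+6Dk\kappa(2\kappa)^{k-1}\Big]=De^2J(1+6\kappa)e^{4\kappa}.
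$$

By Eq. (A3), $\kappa\le e^2+De^2\epsilon(1+6\kappa)e^{4\kappa}$. For small $\epsilon$, continuity in $u$ keeps $\kappa\le e^2+1$ for all $u$. A second use of Eq. (A3) gives $\|G(u)\|_*\le e^2e^{-2\Gamma u}+C\epsilon$. Set $u=\beta/4$. ∎

### 2. Proof of Lemma 2

Call a linear combination of the $b_K^\dagger$, with $K=\emptyset$ allowed, a creation operator. A creation operator that annihilates $|0\rangle$ is zero.

Any operator $o$ on $\alpha=\{p,q\}$ can be written as

$$
o=o_0+o'b_p+o''b_q,\qquad \|o'\|,\|o''\|\le3\|o\| .
$$

Here $o_0$ is the creation operator on $\alpha$ with $o_0|0\rangle=o|0\rangle$. The other terms are $o'=(o-o_0)b_p^\dagger$ and $o''=(o-o_0)(1-n_p)b_q^\dagger$.

Apply this to the terms with $k\ge1$ in Eq. (A1), and note that $e^{-G}n_pe^G=n_p+b_p^\dagger G_p$. Up to a creation operator, we get

$$
e^{-G}\mathcal Le^G=\Gamma\sum_p\tau_pn_p-\frac J4\sum_{\alpha=\{p,q\}}\tau_\alpha\big(b_p^\dagger b_q+b_q^\dagger b_p+b_pb_q\big)+\sum_qU_qb_q .\tag{A4}
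$$

Both sides annihilate $|0\rangle$, the left side because $\mathcal L\Omega=0$. So the omitted creation operator vanishes, and Eq. (A4) is exact. By Eq. (A2) and Lemma 1,

$$
U_q=\sum_{\alpha\ni q}\sum_{K\cap\alpha=\emptyset}o_{\alpha,K}b_K^\dagger,\qquad\sum_{\alpha,K}\|o_{\alpha,K}\|e^{2\ell(K\cup\alpha)}\le CJ\eta ,
$$

with $o_{\alpha,K}$ acting on $\alpha$.

All $b_p$ commute with one another. The pair term in Eq. (A4) therefore drops out of the commutator with $b_p$. With $\tilde n_p=e^Gn_pe^{-G}$ and $R_{pq}=e^G[b_p,U_q]e^{-G}$, we find

$$
[a_p,\mathcal L]=\tau_p\Gamma a_p-\frac J4\tau_p(1-2\tilde n_p)\sum_{q\sim p}a_q+\sum_qR_{pq}a_q .\tag{A5}
$$

A term of $U_q$ contributes to $R_{pq}$ only if $p\in K\cup\alpha$, and then $\ell(K\cup\alpha)\ge d(p,q)$. Its commutator with $b_p$ is an operator on at most three sites, multiplied by $b_{K\setminus p}^\dagger$. Conjugation by $e^G$ leaves the latter factor unchanged. It increases the norm of the former by at most $e^{6\|G\|_*}$. Hence $\|R_{pq}\|\le CJ\eta\,e^{-2d(p,q)}$.

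Let $\Psi_t=e^{-i\mathcal Lt}\Psi$ and $\phi_p=a_p\Psi_t$. Since $\mathcal L$ is Hermitian,

$$
\frac d{dt}\|\phi_p\|^2=2\operatorname{Im}\langle\phi_p,[a_p,\mathcal L]\Psi_t\rangle .
$$

The $\Gamma$ term is real and does not contribute. The hard-core identity $n_pb_p=0$ gives $\tilde n_p\phi_p=0$. Since $\tilde n_p=n_p-b_p^\dagger G_p$,

$$
|\langle\phi_p,\tilde n_p\phi_q\rangle|=|\langle\phi_p,(\tilde n_p-\tilde n_p^\dagger)\phi_q\rangle|\le C\eta\|\phi_p\|\|\phi_q\| .
$$

We arrive at the continuity equation

$$
\frac d{dt}\|\phi_p\|^2=-\frac J2\tau_p\sum_{q\sim p}\operatorname{Im}\langle\phi_p,\phi_q\rangle+\mathcal E_p,\qquad |\mathcal E_p|\le CJ\eta\sum_qe^{-2d(p,q)}\|\phi_p\|\|\phi_q\| .
$$

Multiply by $e^{2\mu p_1}$, sum over $p$, and put $w_p=e^{\mu p_1}\|\phi_p\|$. The current is antisymmetric in $p$ and $q$, so transverse bonds cancel. A bond along the first axis contributes at most $J\sinh\mu\,w_pw_q$. Each site lies on at most two such bonds, so their total is at most $J\sinh\mu\,F$. The errors contribute at most

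$$
CJ\eta\sum_{p,q}e^{-d(p,q)}w_pw_q\le CJ\eta F .
$$

Thus $|\dot F|\le2\lambda F$, which proves Eq. (7). ∎

### 3. Proof of Lemma 3

We use a recursion of Kirkwood-Salsburg type. Let $\vartheta(Y)$ be the supremum of $|\Delta(O)|$ over operators supported on $Y$ with $\|O\|\le1$. Then $\vartheta(\emptyset)=0$.

Choose $q\in Y$. Let $O_0$ be the vacuum expectation of $O$ at the site $q$, which is an operator on $Y\setminus q$. Then

$$
O=O_0+O_1b_q+b_q^\dagger O_2,\qquad O_1=(O-O_0)b_q^\dagger,\quad O_2=b_q(O-O_0)(1-n_q),
$$

with $\|O_0\|\le1$ and $\|O_1\|,\|O_2\|\le2$.

Equation (5) gives $b_q=(1-n_q)G_q+(1-n_q)a_q$. Insert this identity and its adjoint. Use $a_q\Omega=0$ and $\|a_q\Psi\|,\|a_q\Psi'\|\le\xi e^{-\mu y}$ to obtain

$$
\vartheta(Y)\le\vartheta(Y\setminus q)+4\xi e^{-\mu y}+4\sum_{I\ni q}|g_I|\,\vartheta(Y\cup I).
$$

Let $\Theta$ be the maximum of $\vartheta(Y)2^{-|Y|}e^{\mu y}$ over nonempty $Y$. Adding $I$ increases $|Y|$ by at most $\ell(I)$ and lowers $y$ by at most $\ell(I)$. Since $2e^\mu\le e^2$,

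$$
\Theta\le\tfrac12\Theta+2\xi+4\|G\|_*\Theta .
$$

As $\|G\|_*\le1/16$, this gives $\Theta\le8\xi$. ∎

## Appendix B: Details of the imaginary-time estimates

### 1. Proof of Lemma 4

Expand $e^{sH}Ae^{-sH}$ in nested commutators in the interaction picture of $\Gamma N$. In that picture $A$ has norm at most $e^{|s|\Gamma}\|A\|$. A bond term at imaginary time $u$ has norm at most $\frac J4e^{2|u|\Gamma}$, whose integral over $0\le u\le|s|$ is at most $1/(48D)$.

The $j$th bond must meet a connected set of at most $j$ sites. There are therefore at most $(2D)^kk!$ sequences of $k$ bonds. The commutators contribute $2^k$, and time ordering contributes $1/k!$.

The terms of order $k$ thus have total norm at most $12^{-k}e^{|s|\Gamma}\|A\|$. Each is supported on at most $k+1$ sites. Since $2e<12$, Eq. (9) follows. ∎

### 2. Proof of Lemma 5

Split the bonds into $2D$ families $\mathcal M$, each consisting of disjoint bonds. The Hamiltonian $H$ is the average of the operators $\Gamma N+2D\sum_{\alpha\in\mathcal M}h_\alpha$. The map $M\mapsto\ln\operatorname{tr}e^M$ is convex on Hermitian matrices, so it suffices to bound the partition function of each of these.

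Each factorizes into free sites and dimers. The dimer energies are $\Gamma\pm DJ/2$ and $\Gamma\pm\sqrt{\Gamma^2+D^2J^2/4}$. With $z=e^{-\beta\Gamma}$, the dimer partition function is at most

$$
e^{\beta D^2J^2/(8\Gamma)}\,[1+z\cosh(\beta DJ/2)]^2 .
$$

A free site contributes $1+z$. Since $z=36D^2\epsilon^2$ and $\beta J\le1$, the first bound follows.

For the second bound, expand $e^{2H/\Gamma}$ in the interaction picture of $\Gamma N$. A bond term changes $N$ by at most two. Its matrix elements in the occupation basis are therefore bounded in modulus by those of $e^4\frac J4\sigma_x\sigma_y$, which are nonnegative. Resumming gives

$$
\langle0|e^{2H/\Gamma}|0\rangle\le\langle0|\exp\Big(\frac{e^4\epsilon}2\sum_{\langle x,y\rangle}\sigma_x\sigma_y\Big)|0\rangle .
$$

In $|0\rangle$ the $\sigma_x$ are independent uniform signs. Hölder's inequality over the $2D$ families bounds the right side by $[\cosh(De^4\epsilon)]^{|\Lambda|/2}\le e^{C\epsilon^2|\Lambda|}$. ∎

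## Appendix C: Details of the lower bound

### 1. First order in the coupling

By Eq. (3), we may work on a torus whose side is a large constant times $Jt$. The error is $O(e^{-3Jt})=O(\epsilon^3)$. The volume satisfies $V\le C(Jt)^2$, so $\epsilon V\ll1$.

Write $H=H_0+P^++P^-$, where $H_0$ conserves $N$ and $P^\pm$ change it by $\pm2$. The anti-Hermitian operator $\Sigma=(P^+-P^-)/(2\Gamma)$ has norm $O(\epsilon V)$ and satisfies $[\Gamma N,\Sigma]=P^++P^-$. Hence $e^\Sigma He^{-\Sigma}=H_0+O(J\epsilon V^2)$, and

$$
\|e^{-iHt}-e^{-iH_0t}\|\le C\epsilon V(1+JVt).\tag{C1}
$$

Nondegenerate perturbation theory gives the ground-state energy $E_0=O(J\epsilon V^2)$ and the ground state

$$
|0\rangle+\varphi+O(\epsilon^2V^2),\qquad \varphi=\frac\epsilon8\sum_{\langle x,y\rangle}b_x^\dagger b_y^\dagger|0\rangle .
$$

Write $|0\rangle$ as the ground state minus $\varphi$, up to this error, and apply Eq. (C1) to $\varphi$. This gives

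$$
e^{-i(H-E_0)t}|0\rangle=|0\rangle+\varphi-e^{-iH_0t}\varphi+O(\epsilon^2V^3Jt).
$$

For $|\mathbf r|>1$ it follows that

$$
C^{zz}(\mathbf r,t)=-\frac\epsilon{16}\operatorname{Re}\big[e^{-2i\Gamma t}u(\mathbf r,t)\big]+O\big(\epsilon^2(Jt)^7\big).\tag{C2}
$$

Here $u$ is the relative wave function of the pair. It solves

$$
i\dot u=\mathsf hu+\gamma(t)\delta_0,\qquad u(0,t)=0,\qquad u(\cdot,0)=-\tfrac2J\mathsf h\delta_0 .
$$

The hopping operator $\mathsf h$ has dispersion $E(\mathbf k)=-J(\cos k_1+\cos k_2)$. The bounded function $\gamma(t)=-(\mathsf hu)(0,t)$ enforces the hard core.

We may solve this equation on $\mathbb Z^2$. The Taylor series in $t$ on the plane and on the torus agree to an order proportional to the side length. Their difference is again $O(e^{-3Jt})$.

### 2. Weight at the front

Let $\mathcal G(\zeta)=\langle\delta_0,(\zeta-\mathsf h)^{-1}\delta_0\rangle$. Laplace transformation and the condition $u(0,t)=0$ give, for $\operatorname{Im}\zeta>0$,

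$$
\int_0^\infty e^{i\zeta t}u(t)\,dt=\frac{2i}J\Big[\delta_0-\frac{(\zeta-\mathsf h)^{-1}\delta_0}{\mathcal G(\zeta)}\Big].\tag{C3}
$$

Choose a wave packet $\chi$ with a smooth, nonzero Fourier transform $\hat\chi\ge0$ supported near $\mathbf k=(\pi/2,0)$. At this point $E=-J$ and $\nabla E=(J,0)$.

Put $m(t)=\langle e^{-i\mathsf ht}\chi,u(t)\rangle$. Then $\dot m=-i\gamma(t)\langle e^{-i\mathsf ht}\chi,\delta_0\rangle$, which decays rapidly by nonstationary phase. So $m(\infty)$ exists and equals its Abel limit. By Eq. (C3),

$$
m(\infty)=-\frac2J\int\frac{d^2k}{(2\pi)^2}\,\frac{\hat\chi(\mathbf k)}{\mathcal G(E(\mathbf k)+i0)} .
$$

The energy $-J$ is inside the band and is not a critical value of $E$. Near it, $\mathcal G$ is continuous up to the real axis and has strictly negative imaginary part. Hence $m(\infty)\ne0$.

Take the support of $\hat\chi$ small enough. By nonstationary phase, the norm of $e^{-i\mathsf ht}\chi$ outside the square $|\mathbf r-(Jt,0)|_\infty\le\delta Jt$ tends to zero. Thus $u(t)$ has norm at least $c_\delta$ inside this square for large $Jt$. The square contains $O((Jt)^2)$ sites, so one of them has $|u|\ge c_\delta/(Jt)$.

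During the interval $[t,t+\pi/\Gamma]$, the factor $e^{-2i\Gamma t'}$ takes every phase, while $u$ changes by $O(\epsilon)$. The error in Eq. (C2) is $O(\epsilon^{1/9})$ relative to $\epsilon/(Jt)$. This proves Proposition 4. ∎

## References

[1] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020).

[2] E. Guardado-Sanchez *et al.*, Phys. Rev. X **8**, 021069 (2018); V. Lienhard *et al.*, Phys. Rev. X **8**, 021070 (2018).

[3] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[4] S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[5] P. Calabrese, F. H. L. Essler, and M. Fagotti, Phys. Rev. Lett. **106**, 227203 (2011).

[6] R. Kaneko and I. Danshita, arXiv:2301.01407.

[7] Z. Wang and K. R. A. Hazzard, PRX Quantum **1**, 010303 (2020).

[8] N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, arXiv:1010.4576.

[9] J. Faupin, M. Lemm, and I. M. Sigal, arXiv:2109.04103.

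[10] X. Chen, Y. Gu, and A. Lucas, arXiv:2007.10352.

[11] C. Yin and A. Lucas, arXiv:2106.09726.

[12] X. Han and S. A. Hartnoll, arXiv:1812.07598.

[13] A. Osborne, C. Yin, and A. Lucas, arXiv:2310.02856.

[14] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[15] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[16] S. Bravyi, D. DiVincenzo, and D. Loss, arXiv:0707.1894.

[17] I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.

[18] W. Cottrell, B. Freivogel, D. M. Hofman, and S. F. Lokhande, arXiv:1811.11528.
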